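# Cographs and the decomposition of graphs into sparse and ordered parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffière and Ossona de Mendez proved that classes with bounded-size bounded linear cliquewidth decompositions can be modelled, in first-order logic, by a sparse graph and disjoint linear orders. We prove this with merge-width in place of linear cliquewidth, provided the class does not transduce all cographs. We also prove a converse, which turns their theorem into a characterization, and show that their hypothesis is preserved by transductions. Finally, we show that cographs have no model consisting of a stable part and a poset with stable cover graph. This refutes their conjectured extensions to bounded cliquewidth and to monadically dependent classes.

## 1. Introduction

Structures are finite and have only unary and binary relations. A *transduction* makes boundedly many copies, adds arbitrary colours, and applies a first-order interpretation.

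A *$p$-cover* of a structure is a family of subsets such that any $p$ elements lie in a common member. A class has *low $\Pi$ covers* if, for every $p$, its members have $p$-covers by boundedly many sets inducing structures from a class of bounded $\Pi$. Equivalently, for every $p$ there are colourings with boundedly many colours in which any $p$ colours induce such a structure. These are the bounded-size decompositions of [BO]. We call a class **tame** if it has low linear cliquewidth covers.

A *modelization* of a graph class $\mathcal C$ in a class $\mathcal M$ consists of a transduction $\mathsf T$ and an interpretation $\mathsf I$. Each $G\in\mathcal C$ must have a model $M\in\mathsf T(G)$ such that $\mathsf I(M)=G$ on a designated copy of $V(G)$. The class $\mathcal M$ consists of these models.

A *chain structure* is a coloured graph $H$ with a partial order that is a disjoint union of chains. Let $H^+$ be obtained from $H$ by joining consecutive elements of each chain, and joining the minimum of each chain to the rest of it. A class of chain structures is **sparse** if the graphs $H^+$ have bounded expansion.

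### Previous results

The main theorem of Buffière and Ossona de Mendez [BO] says that every hereditary tame class has a modelization in a tame class of chain structures whose graphs $H$ have bounded expansion. They made two conjectures.

* **(C1)** Every class of bounded cliquewidth has a modelization in coloured posets whose cover graphs have bounded treewidth.
* **(C2)** Every monadically dependent class has a modelization in a coupling of a monadically stable class of binary structures with posets whose cover graphs have bounded treewidth. A weak version asks only for stable cover graphs.

They also note that tameness is not known to be preserved by transductions. This question goes back to Nešetřil, Ossona de Mendez, Rabinovich and Siebertz [NORS, Problem 6.5].

Since then, Dreier, Gajarský and Pilipczuk [DGP] have constructed bounded expansion models for all *monadically stable* classes of bounded merge-width. Siebertz [Sie] has transduced decompositions of graphs of bounded cliquewidth in *monadic second-order* logic (MSO).

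### New results

Say that a class **omits cographs** if it does not transduce the class of all cographs.

**Theorem A.** For a class $\mathcal C$ of graphs, the following are equivalent.

1. $\mathcal C$ has low merge-width covers and omits cographs.
2. $\mathcal C$ has a modelization in a sparse class of chain structures and omits cographs.
3. Every graph class transducible from $\mathcal C$ has a modelization in a sparse class of chain structures.
4. $\mathcal C$ is tame.

Moreover, every transduction of a tame class is tame. In particular, the model classes above are tame.

A *ladder* of length $t$ for a relation $R$ consists of elements $a_1,\dots,a_t,b_1,\dots,b_t$ with $R(a_i,b_j)\iff i\le j$. Stable classes, including those of bounded treewidth or bounded expansion, have only ladders of bounded length.

**Theorem B.** Let $\mathcal M$ be a class of structures with a distinguished partial order. Suppose that its cover graph and all the other binary relations have only ladders of bounded length. Then there are no transductions $\mathsf T,\mathsf I$ such that every cograph $G$ is isomorphic to a member of $\mathsf I(M)$ for some $M\in\mathsf T(G)\cap\mathcal M$.

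Cographs have cliquewidth at most 2, so (C1), (C2) and the weak version of (C2) are false. Together, the two theorems give a dichotomy.

**Corollary C.** Let $\mathcal C$ have bounded cliquewidth, twin-width or merge-width, or merely low merge-width covers. The conclusion of (C2) holds for every graph class transducible from $\mathcal C$ if and only if $\mathcal C$ omits cographs.

Theorem A contains the main theorem of [BO] and derives its conclusion without assuming any linear decomposition. The equivalence of (1) and (4) shows that the two hypotheses ultimately describe the same classes. The implication (3)⇒(4) shows that no larger transduction-closed family admits sparse chain models.

## 2. Conventions and tools

"Bounded" means bounded by a constant depending on the class and on fixed parameters. "Definable" means definable by a fixed first-order formula after adding boundedly many colours. Covers compose, so a class with $p$-covers by boundedly many members of a tame class, for every $p$, is tame.

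We use the following known facts.

**(T1)** A *layout of width $k$* is an ordering of a structure in which the elements of each initial segment fall into at most $k$ classes according to their atomic relations to the remaining elements. Bounded linear cliquewidth is equivalent to having layouts of bounded width. It is preserved by transductions, and the relations are MSO-definable in the layout, viewed as a word over a bounded alphabet (see [CE]). Cographs have unbounded linear cliquewidth [GW2].

**(T2)** Bounded cliquewidth implies bounded twin-width, which implies bounded merge-width. The last two properties are preserved by transductions. Permutations avoiding a fixed pattern, viewed as pairs of linear orders, have bounded twin-width. A degenerate class of bounded merge-width has bounded expansion [BKTW, DT].

**(T3)** For every class of bounded merge-width there are $r,c$ such that each of its graphs has a family of *clusters* with the following properties. Each closed neighbourhood lies in a cluster, each cluster lies in a ball of radius $r$, and each vertex lies in at most $c$ clusters [Dra].

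**(T4)** Bounded expansion is preserved by taking minors of bounded depth. It is equivalent to having low treedepth covers, and to having low treewidth covers [NO]. Degenerate classes of bounded cliquewidth have bounded treewidth [GW1], so degenerate tame classes have bounded expansion.

Bounded expansion also gives star colourings with boundedly many colours. A transduction can therefore turn edges into elements: each edge is determined by a suitable end and the colour of the other end.

**(T5)** Let $T_k^n$ be the tree of words of length at most $n$ over $k$ letters. Write $u\preceq v$, or say that $v$ is *below* $u$, if $u$ is a prefix of $v$. Write $u\wedge v$ for the longest common prefix. An *embedding* is a map $\eta$ with $\eta(u)i\preceq\eta(ui)$.

The *shape* of a tuple is the isomorphism type of its closure under $\wedge$, recording also the letter that follows $u$ in $v$ whenever $u\prec v$. Deuber's Ramsey theorem [Deu], applied once for each shape, gives the following. For all $k,q,c,m$ there is $n$ such that every $c$-colouring of the $q$-tuples of $T_k^n$ depends only on shape on some embedded copy of $T_k^m$.

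A class omitting cographs has bounded VC-dimension, since otherwise it transduces all graphs. By the Sauer–Shelah lemma, the same holds for any fixed Boolean combination of adjacencies between two tuples. We use this through a standard argument (compare [Alo]).

**Lemma 2.1.** For every $d$ there is $t$ such that the following holds whenever the rows and the columns of a finite relation $R\subseteq X\times Y$ have VC-dimension at most $d$. Either there are at most $t$ elements of $X$ such that every $y$ is related to one of them, or there are at most $t$ elements of $Y$ such that every $x$ is unrelated to one of them.

*Proof.* We may assume that $X$ and $Y$ are nonempty. By the minimax theorem, either some probability measure on $X$ gives every set $\{x:R(x,y)\}$ mass at least $1/2$, or some probability measure on $Y$ gives every set $\{y:\neg R(x,y)\}$ mass at least $1/2$. Apply the $\varepsilon$-net theorem [HW]. ∎

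## 3. Two consequences of omitting cographs

Let $\Gamma_h$ be the cograph on $\{0,1\}^h$ in which distinct $x,y$ are adjacent when the height $h-|x\wedge y|$ is even. Every cograph is an induced subgraph of $\Gamma_h$ for all large $h$.

**Lemma 3.1.** Fix a formula $\varphi$. Suppose that, for arbitrarily large odd $m$, some coloured member of $\mathcal C$ has elements $x_\ell$, indexed by the leaves of $T_2^m$, and $z_u$, indexed by the nodes with $0<|u|<m$, such that:

* $\varphi(z_u,x_\ell)$ holds for every leaf $\ell$ below $u$, except possibly the first and last;
* $\varphi(z_u,x_\ell)$ fails if $\ell$ is not below the parent of $u$.

Then $\mathcal C$ transduces all cographs.

*Proof.* Write $m=2h+3$. For $w=w_1\dots w_k$ put $w^*=0w_10\dots w_k0$. For $|w|\le h$ and $|s|=h$, the assumptions give
$$\varphi(z_{w^*},x_{s^*01})\iff w\preceq s.$$
Mark these elements, and record the parity of $h-|w|$ at $z_{w^*}$. The smallest of the sets so defined that contains two given marked $x$'s determines their adjacency in $\Gamma_h$. ∎

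Two vertices *touch* if they are equal or adjacent. Two sets touch if some of their elements do. Fix $r\ge1$. An *$r$-tower of depth $0$* consists of the two ends of an edge. An *$r$-tower of depth $d+1$* is a vertex set that induces a connected graph of radius at most $r$ and contains two non-touching $r$-towers of depth $d$.

By retaining only the necessary paths from the centre, we see that every tower of depth $d$ contains one with at most $s_d=2(2r+2)^d$ vertices.

**Lemma 3.2.** If a graph class omits cographs, then for each $r$ its $r$-towers have bounded depth.

*Proof.* A deep tower gives nested sets $H_u$ with centres $c_u$, indexed by a deep binary tree. Sets at incomparable nodes do not touch. For $u\preceq w$, choose a sequence
$$c_w=p_0(u,w),\ p_1(u,w),\dots,p_r(u,w)=c_u$$
in $H_u$ whose consecutive terms touch. By (T5), we may assume that whether $p_i(u,w)$ touches $p_j(u',w')$ depends only on $i,j$ and the shape of $(u,w,u',w')$.

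For $v=v_1\dots v_k\in T_2^m$, put $\hat v=0v_1\dots0v_k$. For a leaf $\ell\succeq v$, put $q_i(v,\ell)=p_i(\hat v,\hat\ell0)$. A *contact* is a touching pair
$$q_i(v,\ell),\quad q_j(v',\ell')\qquad\text{with }\ell\ne\ell'.$$
Whether such a pair is a contact depends only on:

* the indices $i,j$ and the left-to-right order of $\ell,\ell'$;
* which of $v,v'$ are common ancestors of $\ell,\ell'$;
* if both are, whether $v\prec v'$, $v=v'$ or $v'\prec v$.

In a contact, $v$ and $v'$ are comparable, so at least one is a common ancestor. Contacts exist: take $i=j=r$ and $v=v'$.

In each case below we fix one contact. Let $f(u)$ denote the first leaf below $u$ if $\ell$ precedes $\ell'$ in that contact, and the last leaf otherwise.

*Case 1: in some contact, $v$ is a common ancestor and $v'$ is not.* Then $z_u=q_i(u,f(u))$ touches $x_\ell=q_j(\ell,\ell)$ for every $\ell\neq f(u)$ below $u$. It touches no $x_\ell$ with $\ell$ outside the subtree of $u$. This is the configuration of Lemma 3.1.

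*Case 2: in every contact, both nodes are common ancestors.* Fix a contact with $j$ minimum. Mark the set $Q_a$ of all vertices $q_a(\cdot,\cdot)$ for each $a$, and put $x_\ell=c_{\hat\ell0}$.

Consider sequences $x_\ell=y_0,\dots,y_j$ with $y_a\in Q_a$ and consecutive terms touching. By minimality of $j$, each $y_a$ has the form $q_a(\cdot,\ell)$. Hence the set of possible last terms is exactly
$$K_\ell=\{q_j(w,\ell):w\preceq\ell\},$$
and this set is definable from $x_\ell$.

Let $u^-$ be the parent of $u$. Put $z_u=q_i(u^-,f(u))$ if $v\prec v'$ in the fixed contact, and $z_u=q_i(u,f(u))$ otherwise. Then $z_u$ touches $K_\ell$ for every $\ell\ne f(u)$ below $u$. By the case assumption, it does not touch $K_\ell$ when $\ell$ is not below $u^-$. This is again the configuration of Lemma 3.1.

Only finitely many formulas occur. So unbounded depth would give one formula working for arbitrarily large odd $m$, a contradiction. ∎

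Let $G=(A,B,E)$ be bipartite, and let $E(b)\subseteq A$ denote the neighbourhood of $b$. A *$0$-tripod* is a singleton in $A$. A *$(d+1)$-tripod* is a union of three $d$-tripods such that, for each of the three, some $b\in B$ is complete to it and anticomplete to the other two, or vice versa.

The *rank* of $X\subseteq A$ is the largest $d$ such that $X$ contains a $d$-tripod. The empty set has rank $-1$. Ranks do not increase in induced subgraphs.

**Lemma 3.3.** In a class of bipartite graphs omitting cographs, rank is bounded.

*Proof.* A deep tripod gives nested sets $X_u$, indexed by a ternary tree, and vertices $b_{u,i}$ separating $X_{ui}$ from its two siblings. Choose $a_w\in X_w$. By (T5), we may assume the following, where each $E_i$ is $E$ or its negation:

* if $w\succeq uj$, then $E_i(b_{u,i},a_w)$ holds exactly when $j=i$;
* if $u,w$ are incomparable and leave $u\wedge w$ by the letters $\alpha,\beta$ respectively, its truth value is a constant $g_i(\alpha,\beta)\in\{0,1\}$.

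We show that each of three cases, if it occurs at unbounded depth, yields all cographs.

*Case 1: $g_i(\alpha,\beta)=g_i(\beta,\alpha)=c$ for some $i$ and $\alpha\ne\beta$.* Choose a letter $\gamma$ such that the truth value of $\gamma=i$ differs from $c$. For a word $v$ over $\{\alpha,\beta\}$, put $\hat v=\gamma v_1\dots\gamma v_k$. For a leaf $\ell$ of this binary tree, $E_i(b_{\hat u,i},a_{\hat\ell\gamma})$ differs from $c$ exactly when $u\preceq\ell$. Apply Lemma 3.1.

From now on, assume that $g_i(\alpha,\beta)\neq g_i(\beta,\alpha)$ always.

*Case 2: $g_i(i,\beta)=1$ for some $\beta\ne i$.* Use the binary tree over the letters $i<\beta$, and put $x_\ell=a_{\ell i}$. For leaves $\ell,\ell'$, the relation $E_i(b_{\ell,i},x_{\ell'})$ holds exactly when $\ell\le\ell'$ lexicographically. So this order on the $x_\ell$ is definable.

For an internal node $u$, the values $E_i(b_{u,i},x_\ell)$, read in this order, have the form $0^*1^+0^+1^*$. The leaves below $u$ are those from the first 1 to the last 0. Apply Lemma 3.1.

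*Case 3: $g_i(i,\beta)=0$ for all $\beta\ne i$.* Then $g_i(\alpha,\beta)=1$ defines a linear order $<_i$ on the three letters, with maximum $i$. As in Case 2, the vertices $b_{\ell,i}$ define its lexicographic extension on the elements $a_{\ell0}$, where $\ell\in\{0,1,2\}^m$.

Two of the three orders, say $<_i$ and $<_j$, agree on $\{0,1\}$. They disagree on $\{i,j\}$. So the graph of disagreements between their extensions is the $m$-th lexicographic power of a graph with an edge and a non-edge. It contains $\Gamma_m$ as an induced subgraph. ∎

## 4. Constructing chain models

Throughout this section, $\mathcal B$ is a class of bipartite graphs that has bounded merge-width and omits cographs. The first lemma extends the partition in the main lemma of [DGP] to these possibly unstable classes, by a different proof.

**Lemma 4.1.** For each $(A,B,E)\in\mathcal B$, the non-isolated vertices of $A$ can be partitioned, and the parts coloured with boundedly many colours, so that:

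1. each part is contained in some $E(b)$;
2. each $E(b)$ meets at most one part of each colour.

The partition is definable: two vertices lie in the same part exactly when they have the same colour and a common neighbour.

*Proof.* We may assume that $\mathcal B$ is hereditary. Take $r,c$ from (T3). We first show, by induction on $d$, that a graph with no $r$-tower of depth $d$ has a partition satisfying (1) in which every $E(b)$ meets at most $k_d$ parts. For $d=0$ there are no edges.

Suppose $G$ has no tower of depth $d+1$. Group the non-isolated vertices of $A$ according to a chosen cluster containing their closed neighbourhood. Each $E(b)$ meets at most $c$ groups.

Fix a group $X$, and consider the towers of depth $d$ and size at most $s_d$ in $G[X,B]$. They all lie in one ball of radius $r$ in $G$. Any two of them touch, since otherwise adding shortest paths to the centre gives a tower of depth $d+1$.

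Write $R(\Pi,\Pi')$ if a vertex of $\Pi\cap B$ has a neighbour in $\Pi'\cap A$. Towers have no isolated vertices, so $R(\Pi,\Pi')$ or $R(\Pi',\Pi)$ always holds. Therefore either alternative of Lemma 2.1 gives boundedly many towers $\Pi_j$ such that every tower $\Pi$ under consideration satisfies some $R(\Pi_j,\Pi)$.

The neighbourhoods in $X$ of the $B$-vertices of the $\Pi_j$ can be divided into a bounded number $t'$ of parts satisfying (1). The rest of $X$ induces with $B$ a graph with no tower of depth $d$, and we partition it by induction. Thus $k_{d+1}=c(t'+k_d)$ works. Lemma 3.2 now gives a uniform bound $k$.

It remains to colour the parts. Choose $b_P$ with $P\subseteq E(b_P)$, and draw an arc from $P$ to each other part met by $E(b_P)$. This digraph has outdegree at most $k$, so it has a proper colouring with $2k+1$ colours. Mark each $b_P$ with a predicate indicating the colour of $P$. Then two vertices are in the same part exactly when they have the same colour and a common neighbour marked with that colour.

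Consequently, the incidence graph between $B$ and the parts is transducible. Its degrees on $B$ are at most $k$, so it has bounded expansion by (T2).

Say that two parts *conflict* if some $E(b)$ meets both. Each $b$ witnesses at most $k^2$ conflicts. Hence, from any set of conflicts, we can select a $1/k^2$ fraction with distinct witnesses. These form a graph whose 1-subdivision is a subgraph of the incidence graph. The conflict graph therefore has bounded degeneracy, and a proper colouring of it gives (2). ∎

Call a class *encodable* if it has a modelization in chain structures whose graphs have orientations of bounded outdegree. We use a gluing construction similar to the amalgams of [BO].

**Lemma 4.2.** Suppose each graph in a class has boundedly many definable families of pairwise disjoint sets, called *pieces*, each inducing a member of a fixed encodable class. Then one can transduce a chain structure of bounded outdegree that contains the original vertices as singleton chains, and in which the pieces and the adjacencies inside them are definable. In particular, the class is encodable if every edge lies in a piece.

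*Proof.* Make a copy of the graph for each family. Apply the encoding transduction to all pieces simultaneously, by relativizing its quantifiers to a piece. For each piece, add a hub adjacent to all elements of its model. Join each original vertex to its designated copies, and distinguish the kinds of elements by colours.

Orient the new edges towards the hubs and the original vertices. This adds at most two to each outdegree. To decode a piece, relativize the decoding interpretation to the neighbourhood of its hub. ∎

The next lemma stores a neighbourhood through its changes along a chain.

**Lemma 4.3.** Suppose every $G\in\mathcal B$ with $B\ne\varnothing$ has a definable nonempty linearly ordered set $N\subseteq B$ and a definable map $\pi:B\setminus N\to N$. Extend $\pi$ to $N$ as the predecessor map, fixing the minimum $n_1$. Suppose each set
$$F(b)=E(b)\mathbin\triangle E(\pi b)$$
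is covered by boundedly many sets $X$ for which $G[X,B]$ belongs to a fixed hereditary encodable class. Then $\mathcal B$ is encodable.

*Proof.* The graphs $(A,B,F)$ are transducible from $\mathcal B$, so Lemma 4.1 applies to them. Each resulting part $P$ lies in some $F(b)$, and hence splits into boundedly many sets $X$ of the stated kind. Number these sets within $P$.

Use the pieces $X\cup B_P$, where $B_P=\{b:F(b)\cap P\ne\varnothing\}$. For a fixed colour of $P$ and a fixed number of $X$, these pieces are disjoint and definable. Apply Lemma 4.2. Then add the chain $N$, the edges $b\,\pi(b)$ for $b\ne n_1$, and a colour marking $E(n_1)$.

To decide whether $a\in E(b)$, find the first term $b'$ of $b,\pi b,\pi^2b,\dots$ that shares a piece with $a$. This is first-order: $b'$ is either $b$ or the largest suitable element of $N$ that is at most $\pi b$.

Every earlier term $b''$ satisfies $a\notin F(b'')$. Thus $a\in E(b)$ if and only if $a\in E(b')$, which can be read from the piece. If there is no such $b'$, then $a\in E(b)$ if and only if $a\in E(n_1)$. ∎

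**Proposition 4.4.** Every graph class of bounded merge-width that omits cographs is encodable. Its models form a sparse class.

*Proof.* A graph is recovered from a model of its bipartite double by linking each vertex to its two copies. So it suffices to encode a hereditary class $\mathcal B$ as above.

Let $\mathcal B_\rho$ consist of the members in which $A$ has rank at most $\rho$. By Lemma 3.3, it suffices to encode each $\mathcal B_\rho$. We use induction on $\rho$, the case $\rho=-1$ being trivial.

Call a subset of $A$ *small* if its rank is less than $\rho$, and *$j$-small* if it is a union of $j$ small sets. Smallness of a definable set is first-order, since $\rho$-tripods have bounded size. Say that $b$ *splits* a set if it has both a neighbour and a non-neighbour in it. Take $t$ from Lemma 2.1 for the relation "$b$ splits the $\rho$-tripod $Y$", and put $q=\max(3,2^t)$.

*Step 1.* Let $\mathcal U\subseteq\mathcal B_\rho$ consist of the graphs in which, for each $b$, either $E(b)$ or $A\setminus E(b)$ is $q$-small. This class is hereditary, and we claim that it is encodable.

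Split $B$ in two according to which alternative holds. Within each half, any two neighbourhoods have $2q$-small symmetric difference. Apply Lemma 4.3 to each half, with $N$ a single vertex, using the induction hypothesis. Combine the halves by Lemma 4.2.

*Step 2.* Write $b\lesssim b'$ if $E(b)\setminus E(b')$ is small. Let $\mathcal N\subseteq\mathcal B_\rho$ consist of the graphs in which $b\lesssim b'$ or $b'\lesssim b$ always holds. We claim that $\mathcal N$ is encodable.

Call two vertices *close* if they both occur in a closed walk $b_1\lesssim b_2\lesssim b_3\lesssim b_1$, with repetitions allowed. Both differences between their neighbourhoods are then 2-small.

Mark a maximal set $N\subseteq B$ with no two distinct close elements. On $N$, the relation $\lesssim$ is total, antisymmetric and has no directed triangle, so it is a linear order. Let $\nu(b)$ be the least element of $N$ close to $b$, and put $\pi=\nu$ on $B\setminus N$.

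For $b\notin N$, the set $F(b)$ is 4-small. For consecutive $n<n'$ in $N$, the set $F(n')$ is the union of a small set and $D=E(n')\setminus E(n)$. Take any $b\in B$ and put $m=\nu(b)$. If $m\le n$, then
$$D\cap E(b)\subseteq (E(b)\setminus E(m))\cup(E(m)\setminus E(n))$$
is 3-small. Otherwise $m\ge n'$, and
$$D\setminus E(b)\subseteq (E(n')\setminus E(m))\cup(E(m)\setminus E(b))$$
is 3-small. Hence $G[D,B]\in\mathcal U$. Also $G[X,B]\in\mathcal U$ for every small $X$. So Lemma 4.3 applies.

*Step 3.* Let $G\in\mathcal B_\rho\setminus\mathcal U$. Some $b_0$ divides $A$ into its neighbourhood $A_0$ and its non-neighbourhood $A_1$, neither of which is $q$-small.

No $t$ vertices split all $\rho$-tripods in $A_1$, since they would divide $A_1$ into $2^t$ small sets. By Lemma 2.1, there are at most $t$ $\rho$-tripods $Y_j\subseteq A_1$ such that each $b$ is complete or anticomplete to one of them. Colour $b$ by such an index $j$ and by which alternative holds.

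Suppose $b,b'$ have the same colour, with index $j$, and that both
$$A_0\cap E(b)\setminus E(b')\qquad\text{and}\qquad A_0\cap E(b')\setminus E(b)$$
contain $\rho$-tripods. These two tripods and $Y_j$ form a $(\rho+1)$-tripod, witnessed by $b,b',b_0$. This is impossible.

Thus $G[A_0,B']\in\mathcal N$ for each colour class $B'$. Repeat the argument with $A_0$ and $A_1$ exchanged, and apply Lemma 4.2. This completes the induction.

Finally, the graphs $H^+$ of the models are transducible from the original class. They are degenerate, since forming $H^+$ adds at most two out-neighbours per vertex. By (T2), they have bounded expansion. ∎

## 5. Tameness is preserved by transductions

A *witness map* for $\exists z\,\varphi(\bar x,z)$, with $\bar x$ nonempty, assigns a set $F(x)\ni x$ to each element. We require that, whenever $\bar x$ has a witness $z$, it has one in $\bigcup_iF(x_i)$. The map is *bounded* if these sets have bounded size. It need not be definable. Witness maps play a role similar to the anchors of [BO].

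**Lemma 5.1.** On words, every formula $\exists z\,\varphi(\bar x,z)$ with $\varphi$ in MSO has bounded witness maps.

*Proof.* Let $\mu$ be the morphism to the finite monoid of MSO types of a sufficiently large quantifier rank. Add a dummy position at each end of the word. By the composition property of types, it suffices to find a bounded $F$ with the following property. For $x<z<y$, some $z'\in F(x)\cup F(y)$ strictly between $x$ and $y$ has the same letter as $z$, and gives the same $\mu$-values on the two open intervals. Afterwards, we add the sets assigned to the dummy positions to every $F(x)$ and remove the dummies.

By Simon's factorization forest theorem [Sim], the word has a factorization tree of bounded height in which every internal node either has two children, or has children all with the same idempotent $\mu$-value. The *type* of a position in a node consists of its letter and the $\mu$-values of the prefix and suffix of that node around it.

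For every node with a child $v$ containing $x$, put the following in $F(x)$:

* one position of each type from the first child, the last child, and the children adjacent to $v$;
* for each type and each side of $v$, one position of that type from the nearest child at distance at least two from $v$ that has one.

Given $x<z<y$, let $w$ be the maximal node containing $z$ but neither $x$ nor $y$. By symmetry, assume its parent contains $x$, in a child $v$. If $w$ is first, last, or adjacent to a child containing $x$ or $y$, take $z'\in w$ of the same type as $z$.

Otherwise the children have a common idempotent value. Take $z'$ of the same type from the second rule, to the right of $v$. Its child is no later than $w$. Both $z$ and $z'$ are separated from $x$, and from $y$, by at least one whole child. Idempotence gives the required equalities. ∎

**Theorem 5.2.** Every transduction of a tame class is tame.

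*Proof.* We first record a relativization argument. Let $\psi(\bar x)$ be a first-order formula of quantifier rank at most $q$, written without universal quantifiers. Let $F$ be a common witness map for its existential subformulas, treating all variables in scope as free. For a subset $W$ of a structure $G$, put
$$W_0=W,\qquad W_{j+1}=\{x\in W_j:F(x)\subseteq W_j\}.$$
Form $\psi^*$ by restricting each quantifier whose scope has rank $j$ to $W_j$. Induction on subformulas gives, for $\bar a$ in $W_q$,
$$G\models\psi(\bar a)\iff (G[W],W_0,\dots,W_q)\models\psi^*(\bar a).\tag{1}$$
Indeed, parameters in $W_{j+1}$ that have a witness have one in $W_j$. Moreover, if $|F(x)|\le c$ for all $x$ and the sets $W$ form a $pc^q$-cover, then the sets $W_q$ form a $p$-cover.

Next we show, by induction on quantifier rank, that every first-order formula $\exists z\,\psi(\bar x,z)$ has bounded witness maps on a tame class. Apply the preceding argument to $\psi$. Choose boundedly many sets $W$, of bounded linear cliquewidth, so that the sets $W_q$ form a $(|\bar x|+1)$-cover. By (T1) and Lemma 5.1, each coloured $G[W]$ has a bounded witness map for
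$$\exists z\,\bigl(z\in W_q\wedge\psi^*(\bar x,z)\bigr).$$
By (1), the union of these maps is a bounded witness map in $G$.

Copying and colouring preserve tameness, so it remains to consider an interpretation. Apply (1) to all its formulas, choosing the sets $W$ so that the $W_q$ form a $p$-cover. The part of the output lying in $W_q$ is a fixed transduction of $G[W]$. It therefore has bounded linear cliquewidth. ∎

**Corollary 5.3.** Tame classes omit cographs.

*Proof.* Every $m$-colouring of the $m$-th lexicographic power of a graph $G$ contains a monochromatic induced copy of $G$. Cographs are closed under these powers and have unbounded linear cliquewidth, so they are not tame. Apply Theorem 5.2. ∎

## 6. From chain models to covers

A permutation is a set with two linear orders. It has *depth* 0 if it has at most one point. It has depth at most $d+1$ if it is a direct or skew sum of any number of permutations of depth at most $d$. The permutations of finite depth are the separable ones, and their inversion graphs are exactly the cographs.

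**Lemma 6.1.** If a class of permutations omits cographs, its members can be coloured with boundedly many colours so that each colour class has bounded depth.

*Proof.* The class avoids some separable permutation $\sigma$. We use induction on $|\sigma|$, the case $|\sigma|=1$ being trivial. Reversing one order if necessary, write $\sigma=\sigma_1\oplus\sigma_2$.

Write $x<y$ if $x$ precedes $y$ in both orders. For each $y$, either $\{x:x<y\}$ avoids $\sigma_1$, or $\{x:x>y\}$ avoids $\sigma_2$. Use two colours to separate these cases. By symmetry, assume that the first always holds.

By (T2), we can apply Lemma 4.1 to the sets $E(y)=\{x:x<y\}$. The points in no part are maximal. They form a decreasing permutation, which receives its own colour.

Distinct parts of the same colour are incomparable. Indeed, if $x'<x\in P\subseteq E(y)$, then $E(y)$ meets both the part of $x'$ and $P$. The components of the comparability graph of any permutation form a skew sum. Hence each colour class is a skew sum of permutations contained in parts, and these avoid $\sigma_1$. Colour the summands by induction, using a common palette. ∎

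An *ordered matching* is a linear order with a perfect matching. Any set of its edges defines a permutation, by comparing left ends and comparing right ends. The next lemma uses layering in the style of Baker's technique.

**Lemma 6.2.** Suppose the edges of an ordered matching are partitioned into $p$ *sorts*, each of depth at most $d$. The edges can be coloured so that any choice of one colour per sort selects a submatching with a layout of bounded width. The width and the number of colours depend only on $p,d$.

*Proof.* Each sort has two *tracks*: its left ends and its right ends. Two distinct tracks are *linked* if neither lies entirely before the other. We use induction on
$$\Phi=\text{sum of the depths of the sorts}+\text{number of linked pairs}.$$
This is bounded in terms of $p,d$ and does not increase when edges are deleted.

Sorts with one edge can be removed and restored afterwards, at a bounded cost in width. If nothing remains, we are done. Otherwise, write each nonempty sort as a direct or skew sum of *blocks* of smaller depth.

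A *sweep* lists the blocks of one sort in one of the two directions. On each track of that sort, it moves monotonically left or right. The opposite sweep moves the other way.

For each sweep $\alpha$ we define initial segments $Z_t(\alpha)$, starting with $Z_0(\alpha)=\varnothing$. A block $B$ is *overtaken in $\alpha$ at time $t$* if there are:

* linked tracks $s,s'$, with $s$ belonging to the sort of $B$;
* a sweep $\beta$ moving on $s'$ in the direction in which $\alpha$ moves on $s$;
* a point on $s'$, in a block of $Z_t(\beta)$, that is ahead in this direction of all points of $B$ on $s$.

The overtaken blocks form an initial segment of $\alpha$. Obtain $Z_{t+1}(\alpha)$ from $Z_t(\alpha)$ by adding them, and then adding the next block, if there is one. Call this last block *fresh*.

Let the *level* $\lambda(B)$ be the first time at which a sweep reaches $B$, and fix such a sweep $\alpha(B)$.

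Suppose $\lambda(B')\ge\lambda(B)+2$. Let $x$ be a point of $B$ on a track $s$, and $y$ a point of $B'$ on a track $s'$. We claim that
$$\text{the order of }x,y\text{ is determined by }s,\ s'\text{ and }\alpha(B).\tag{2}$$
This is clear for distinct unlinked tracks. If $s=s'$, then $y$ is ahead of $x$ in the direction of $\alpha(B)$ on $s$. The same holds for linked tracks. Otherwise, in the sweep moving in that direction on $s'$, all blocks before $B'$ would be overtaken at time $\lambda(B)$. This would give $\lambda(B')\le\lambda(B)+1$.

Colour the edges of $B$ by $\lambda(B)\bmod(p+1)$, by $\alpha(B)$, and by whether $B$ was fresh in that sweep. Choose one colour per sort. Some residue is unused. Cutting at the levels with that residue divides the selected blocks into *windows*. Within a window, all blocks of a given sort have the same level.

We show that each window has smaller $\Phi$. Let $t+1$ be its least occupied level, and take a sort occurring at that level.

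* If its chosen colour is fresh, it contributes only one block, so its depth decreases.
* Otherwise, its last block in the window was overtaken at time $t$. Let $s,s',\beta$ and the point $x$ witness this. All points of the window on $s$ are behind $x$. No block of the window lies in $Z_t(\beta)$, so all its points on $s'$ are ahead of $x$. Thus $s,s'$ are no longer linked.

Colour every window by induction, with a common palette. Do this for each of the boundedly many choices of first colours, and give each edge the tuple of all colours it receives.

A choice of one final colour per sort then selects a structure of bounded width in each window. No edge joins two windows. By (2), comparisons between different windows depend only on the tracks and on which window comes first. Concatenating the layouts therefore gives a layout of bounded width. ∎

**Lemma 6.3.** A class of linearly ordered graphs that omits cographs, and whose underlying graphs have bounded expansion, is tame.

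*Proof.* First consider ordered matchings, and colour their edges by Lemma 6.1. Fix $p$. Replace each point by an interval of $p$ copies, matching corresponding copies. For each tuple $(c_1,\dots,c_p)$ of colours, let sort $j$ consist of the $j$-th copies of the edges of colour $c_j$, and apply Lemma 6.2.

Project the selected submatchings to the original matching. Each projection embeds in the submatching it comes from, so it has bounded width. Any $p$ edges lie in one of these boundedly many projections. Hence the class is tame.

For an ordered graph, replace each vertex by an interval. It consists of a matched pair followed by one point for each incident edge, ordered by the other ends. Match the two points of each edge. By (T4), this is a transduction. Marking the first point of each interval lets us recover the ordered graph. Apply Theorem 5.2. ∎

**Proposition 6.4.** A sparse class of chain structures that omits cographs is tame.

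*Proof.* We use Theorem 5.2 throughout. Replace $H$ by $H^+$; two colours record which of the added edges were already present. Contracting all chains gives a minor of depth one, which has low treedepth covers by (T4). Pulling these covers back reduces the proposition to the following claim, with $C$ empty.

> Suppose a class of chain structures omits cographs and its graphs have bounded expansion. Suppose each member has a distinguished, possibly empty, chain $C$, and the minimum of every other chain is adjacent to the rest of that chain. If contracting the chains of $H-C$ gives treedepth at most $h$, then the class is tame.

We use induction on $h$. The case $h=0$ is Lemma 6.3.

Let $h>0$ and let $M$ be a member. The components $K$ of $H-C$ are unions of chains and have bounded diameter, so they are definable. In each, mark a *root chain* whose removal lowers the treedepth of the quotient. Let $S(K)$ be the set of neighbours of $K$ in $C$.

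Contracting the components gives a minor of bounded depth. So there is a constant $t\ge2$ such that no $t$ components have $t$ common neighbours. Call $K$ *light* if $|S(K)|<t$. The light components form a tame class, by induction with the root chains distinguished.

Form $M'$ by deleting the light components and adding, for each distinct set $S=S(K)$ of a light component, one vertex $g_S$ with neighbourhood $S$. Regard $g_S$ as its own root chain. This is a transduction, and the new graph is a minor of bounded depth.

In $M'$, fewer than $t$ components have any given set $S(K)$. Hence the components have a definable linear order: compare the sets $S(K)$ lexicographically along $C$, and break ties by colours. Append their root chains to $C$ in this order. The resulting class satisfies the claim's assumptions for $h-1$. Therefore it is tame, and so is the class of the structures $M'$.

Let $M''$ be the disjoint union of $M'$ and the light components, with a new relation linking each vertex of a light $K$ to $g_{S(K)}$. These structures also form a tame class. To see this, use colourings of parameter $p$ on $M'$ and on the light components, with a common palette. Given $p$ colours, take a layout of the selected part of $M'$. Insert the layouts of the selected parts of the components, one after another, immediately after their vertices $g_S$, or at the end if $g_S$ is not selected. The width remains bounded.

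Finally, $M$ is a transduction of $M''$. It suffices to colour each vertex of a light $K$ by its adjacencies to the fewer than $t$ elements of $S(K)$, listed in the order of $C$. ∎

## 7. Proof of Theorem B

We show that boundedly many colours cannot destroy the symmetries of $\Gamma_h$ visible to first-order logic. This is in the spirit of Bojańczyk's example of tournaments on which no linear order can be transduced (see [GGK]). Stability will then force a symmetry that $\Gamma_h$ does not have.

Fix a finite set of colours. For a coloured $\Gamma_h$, let $\Gamma[v]$ be the coloured subgraph on the leaves below $v$. Write $\equiv_q$ for agreement on sentences of quantifier rank at most $q$.

Each $\Gamma[v]$ is a module. Playing Ehrenfeucht–Fraïssé games separately in disjoint modules gives a *composition principle*: replacing them by $\equiv_q$-equivalent structures preserves $\equiv_q$, also with distinguished vertices.

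Call $v$ *$(q,m)$-uniform* if the structures $\Gamma[w]$, for all $w\succeq v$ of height $m$, are $\equiv_q$-equivalent.

**Lemma 7.1.** For all $q,d$ and $\varepsilon>0$ there is $h_0$ with the following property. For every colouring of $\Gamma_h$ with $h\ge h_0$, there is $m\le h_0-d$ such that all but an $\varepsilon$ fraction of the nodes of height $m+d$ are $(q,m)$-uniform.

*Proof.* The case $q=0$ is trivial. Assume the statement for $q$. Let $\tau$ be the number of $\equiv_{q+1}$-types, and choose an integer $J\ge2^{d+1}\tau/\varepsilon$. Apply the induction hypothesis with $Jd$ and $\varepsilon/2$, obtaining $m$.

For a node $v$ of height at least $m$, let $S(v)$ be the set of $\equiv_{q+1}$-types of its height-$m$ subtrees. The average of $|S(v)|$ over a level is nondecreasing with height and at most $\tau$. So, for some $m'=m+jd$ with $0\le j<J$, it increases by at most $\tau/J$ between heights $m'$ and $m'+d$.

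Consequently, all but a $2^d\tau/J\le\varepsilon/2$ fraction of the nodes $v$ of height $m'+d$ satisfy $S(w)=S(v)$ for every $w\succeq v$ of height $m'$. Also, all but an $\varepsilon/2$ fraction lie below a $(q,m)$-uniform node of height $m+Jd$.

We claim that a node $v$ with both properties is $(q+1,m')$-uniform. Let $w,w'\succeq v$ have height $m'$. Suppose Spoiler picks $x\in\Gamma[u]$, where $u\succeq w$ has height $m$. There is $u'\succeq w'$ of height $m$ with $\Gamma[u]\equiv_{q+1}\Gamma[u']$. Duplicator picks $x'$ with $(\Gamma[u],x)\equiv_q(\Gamma[u'],x')$.

Take an isomorphism between the trees below $w$ and $w'$ that sends $u$ to $u'$. All other pairs of corresponding height-$m$ subtrees are $\equiv_q$-equivalent. By composition, $(\Gamma[w],x)\equiv_q(\Gamma[w'],x')$, as required. ∎

*Proof of Theorem B.* Suppose $\mathsf T,\mathsf I$ exist. Moving the copying and colouring steps of $\mathsf I$ into $\mathsf T$ preserves the assumptions on the models. So assume that $\mathsf I$ is an interpretation.

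The model $M$ of $\Gamma_h$ is then defined by fixed formulas on a subset of $V(\Gamma_h)\times[c]$, using a colouring of $\Gamma_h$. Call a vertex *live* if one of its copies belongs to $\mathsf I(M)$. At least a $1/c$ fraction of the vertices are live. Record liveness by an additional colour.

**Ladders.** Let $\mathcal R$ consist of the directed cover relation $\lessdot$ and the binary relations other than $<$. A ladder for $\lessdot$ is also a ladder for the undirected cover graph. Indeed, $b_j\lessdot a_i$ with $j<i$ would give $a_j<b_j<a_i<b_i$, contradicting $a_j\lessdot b_i$. So for some $t$, no relation in $\mathcal R$ has a ladder of length $t$.

**A sentence excluding 3-cycles.** Let $\theta(x,y,z)$ say that $E(w,z)\leftrightarrow E(x,z)$ for every $w\ne z$ that belongs to $\{x,y\}$ or is adjacent to exactly one of $x,y$. For distinct vertices of $\Gamma_h$, we claim that $\theta(x,y,z)$ holds exactly when $z$ is not below $x\wedge y$.

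All such $w$ are below $x\wedge y$, which proves one direction. For the other, assume by symmetry that $x\wedge z$ is strictly below $x\wedge y$. If their heights have different parities, $w=y$ violates $\theta$. Otherwise, any leaf $w$ for which $w\wedge x$ is the parent of $x\wedge z$ violates it.

Thus $\Gamma_h$ satisfies the following sentence $\Theta$: for all distinct $x,y,z$, exactly one of
$$\theta(x,y,z),\qquad\theta(y,z,x),\qquad\theta(z,x,y)$$
holds. No automorphism of a graph satisfying $\Theta$ has an orbit of size three.

**Making the symmetry exact.** Choose $q\ge1$ at least as large as the quantifier ranks of the formulas defining $M$ and $\lessdot$ in the coloured input. Take it also large enough to express there that:

* $<$ is a partial order;
* no relation in $\mathcal R$ has a ladder of length $t$;
* $\mathsf I(M)\models\Theta$;
* the liveness colour is correct.

Let $\tau$ be the number of $\equiv_q$-types of coloured graphs with one distinguished vertex. Put $L=|\mathcal R|(c\tau)^2$ and $d=2tL+2$.

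By Lemma 7.1 with $\varepsilon<1/c$, for large $h$ there is a $(q,m)$-uniform node of height $m+d$ with a live vertex below it. Call its height-$m$ subtrees *blocks*, and index them by $\{0,1\}^d$. Every block contains a live vertex.

Recolour all blocks exactly like the first. By composition, the new output $M'$ still has the four properties above. Write its elements over the blocks as $(w,\xi)$, where $w\in\{0,1\}^d$ and $\xi$ specifies a position within a block and a copy index.

Every automorphism of $T_2^d$ now induces an automorphism of $M'$, acting on $w$ and fixing all elements outside the blocks. Hence membership in $M'$, unary relations, relations within a block, and relations to outside elements do not depend on $w$. For $R\in\mathcal R$ and $w\ne w'$, we can write
$$R\bigl((w,\xi),(w',\xi')\bigr)=f_{R,\xi,\xi'}(|w\wedge w'|).$$
By composition, this function depends only on $R$, the two copy indices, and the $\equiv_q$-types of the two positions in a block. So there are at most $L$ such functions.

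**Too much symmetry.** Each function changes value fewer than $2t$ times. Otherwise there are
$$s_1<s_1'<\dots<s_t<s_t'\qquad\text{with } f(s_i)=1,\ f(s_i')=0.$$
Put $w(s)=0^s10^{d-s-1}$. Then $(w(s_i),\xi)$ and $(w(s_j'),\xi')$ are related exactly when $i\le j$, giving a ladder of length $t$.

By the choice of $d$, there is $s\le d-2$ such that all the functions satisfy $f(s)=f(s+1)$. Cyclically permute the prefixes
$$0^s00,\qquad 0^s01,\qquad 0^s10$$
of the block indices, keeping suffixes and all other blocks fixed. This preserves $|w\wedge w'|$, except that it may exchange $s$ and $s+1$. It therefore preserves all unary relations and all relations in $\mathcal R$. It also preserves $<$, which is the transitive closure of $\lessdot$.

We obtain an automorphism of $M'$, and hence of $\mathsf I(M')$. Since every block contains a live vertex, it has an orbit of size three in $\mathsf I(M')$. This contradicts $\Theta$. ∎

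## 8. Proof of Theorem A

The last assertion of the theorem is Theorem 5.2.

**(2)⇒(4).** The models are transducible from $\mathcal C$, so they omit cographs. They are tame by Proposition 6.4. Hence $\mathcal C$ is tame by Theorem 5.2.

**(1)⇒(4).** For each $p$, the graphs induced by the sets of the $p$-covers form a class of bounded merge-width that omits cographs. This class satisfies (2) by Proposition 4.4, so it is tame. Composing covers shows that $\mathcal C$ is tame.

**(4)⇒(1).** This follows from (T2) and Corollary 5.3.

**(4)⇒(3).** By Theorem 5.2, it suffices to model $\mathcal C$ itself. Take 2-covers by graphs of bounded linear cliquewidth. These graphs are encodable by Corollary 5.3 and Proposition 4.4. So $\mathcal C$ is encodable by Lemma 4.2. The graphs $H^+$ of the models are degenerate and, by Theorem 5.2, tame. They have bounded expansion by (T4).

**(3)⇒(2).** In a sparse class of chain structures, the graphs and the cover graphs have only ladders of bounded length. By Theorem B, cographs have no modelization in such a class. Hence $\mathcal C$ omits cographs. ∎

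The model classes omit cographs, so they are monadically dependent and are couplings in the sense of [BO]. Corollary C now follows from (1)⇒(3) and Theorem B.

In [BO], the model class consists of *all* outputs that decode correctly. To meet that convention, let the encoding transduction guess a star colouring of $H$ with a fixed number of colours. It outputs the empty structure unless the guess is correct and the order is a disjoint union of chains. All outputs are then degenerate chain structures, and the argument for (4)⇒(3) applies to all of them.
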